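\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}^{\mathrm{b}}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Hypernetwork and Gromov-Wasserstein Spaces:\\ Topological Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The co-optimal transport $p$-distance turns the collection of measure hypernetworks into a geodesic metric space. In this paper, we identify that space up to homeomorphism for every finite $p$. First, we show that it is homeomorphic to $\ell^2\times\ell^2_f$, and that its completion is homeomorphic to the Hilbert space $\ell^2$. Second, we prove that networks or hypernetworks with values in any separable metric space form an absolute retract, which is homeomorphic to $\ell^2$ exactly when the target is completely metrizable and has at least two points. Third, we deduce that the space of metric measure spaces is homeomorphic to $\ell^2$, both for the Gromov-Wasserstein distances and for Gromov's box distance. The last statement answers a question of Kazukawa, Nakajima and Shioya. Finally, we show that the hypernetwork space is not locally simply connected when $p=\infty$, and that it is not uniformly homeomorphic to a convex set for any $p$.
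\end{abstract}

\section{Introduction}

A hypergraph records relations that involve any number of objects at once. To compare hypergraphs on unrelated node sets, Chowdhury, Needham, Semrad, Wang and Zhou \cite{CNSWZ} placed probability measures on the nodes and hyperedges, and extended the co-optimal transport distance of Redko et al.\ \cite{Redko} to the resulting \emph{measure hypernetworks}. Their main structural result \cite[Theorem 1]{CNSWZ} asserts that this gives a complete, geodesic metric space.

A geodesic joins two hypernetworks. More is needed to interpolate continuously within a whole family, or to extend a hypernetwork-valued map from a closed set, because optimal couplings can jump as the hypernetworks move. These are questions about the topology of the space. They also arise for the Gromov-Wasserstein (GW) distances between metric measure spaces \cite{Memoli,Sturm} and between networks \cite{CM,BMNN}. Spaces of this kind are known to be contractible \cite{BMNN,KNS1}, but to our knowledge it was not known whether they are locally contractible. The goal of this paper is to determine their topology. Our contributions are as follows.

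\begin{itemize}
\item For $1\le p<\infty$, we identify the hypernetwork space of \cite{CNSWZ} with $\ell^2\times\ell^2_f$, and its completion with $\ell^2$ (Theorem~\ref{thm:main}). Here $\ell^2_f\subset\ell^2$ is the space of finitely supported sequences.
\item We allow the (hyper)network function to take values in any separable metric space $Z$. The resulting space is always an absolute retract, and we determine exactly when it is homeomorphic to $\ell^2$ (Theorem~\ref{thm:Z}).
\item We use a map from hypernetworks to metric measure spaces to show that the GW spaces of metric measure spaces, and Gromov's box space, are homeomorphic to $\ell^2$ (Theorem~\ref{thm:mm}). This answers \cite[Question 5.1]{KNS2}.
\item We show that the classification of hypernetwork spaces cannot be extended to $p=\infty$, and that it cannot be realized by uniform homeomorphisms (Theorem~\ref{thm:sharp}).
\end{itemize}

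\subsection{Related Work}

\para{Geometry of network and hypernetwork spaces.}
The proof of \cite[Theorem 1]{CNSWZ} adapts work of Sturm \cite{Sturm} and of Chowdhury and M\'emoli \cite{CM}. Zhang et al.\ \cite{Zhang} went on to describe geodesics and to prove nonnegative Alexandrov curvature for $p=2$. Bauer, M\'emoli, Needham and Nishino showed that spaces of $Z$-valued networks are separable, contractible, and complete when $Z$ is \cite{BMNN}, and later characterized their geodesics and curvature bounds \cite{BMNN2}. Kazukawa, Nakajima and Shioya proved that the box space is contractible and locally path connected \cite{KNS1}, and asked whether it is homeomorphic to $\ell^2$ \cite{KNS2}. Theorems~\ref{thm:Z} and~\ref{thm:mm} strengthen these contractibility results to a classification.

\para{Recognizing Hilbert space.}
The closest work in method is Ishiki's recent proof that the Gromov-Hausdorff space of compact metric spaces is homeomorphic to $\ell^2$ \cite{Ishiki}. We share its outline: spectral coordinates modulo orthogonal groups, followed by the theorems of Antonyan, Hanner and Toru\'nczyk. The products with equilateral spaces in Section~\ref{sec:mm} also follow \cite{Ishiki}. Our finite rank models are different, as they must handle asymmetric, unbounded, vector-valued kernels, and we use no result of \cite{Ishiki}. Spectral truncation of kernels is familiar from graph limit theory \cite{Szegedy}. Theorem~\ref{thm:Z} is an analogue of the Bessaga-Pe\l czy\'nski theorem on spaces of measurable functions \cite{BP}, and our passage to arbitrary targets combines Dugundji's extension formula \cite{Dugundji} with the step functions of Hartman and Mycielski \cite{HM}.

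\section{Hypernetwork Spaces: Definitions and Main Results}

This section introduces the spaces, states our theorems, and collects the tools used to prove them.

\subsection{Background: Measure Networks and Hypernetworks}

Throughout, $(Z,d_Z)$ is a separable metric space with a base point $z_0$, and $\R_+=[0,\infty)$. Probability spaces are Polish spaces with Borel measures. Unit intervals and finite sets carry uniform measures unless we say otherwise, and Cartesian products carry product measures. The set of couplings of $\mu$ and $\mu'$ is denoted $\mathcal C(\mu,\mu')$.

\begin{definition}[\cite{CM,CNSWZ,BMNN}]
Let $p\in[1,\infty]$. A \emph{$Z$-hypernetwork} $H=(X,\mu,Y,\nu,\omega)$ consists of probability spaces $(X,\mu)$ of \emph{nodes} and $(Y,\nu)$ of \emph{hyperedges}, and a Borel \emph{kernel} $\omega:X\times Y\to Z$ with $d_Z(\omega,z_0)\in L^p(\mu\otimes\nu)$. A \emph{$Z$-network} $N=(X,\mu,\omega)$ is defined in the same way, with a kernel on $X\times X$. The distances are
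\[
d(H,H')=\inf_{\substack{\pi\in\mathcal C(\mu,\mu')\\ \xi\in\mathcal C(\nu,\nu')}}\|d_Z(\omega,\omega')\|_{L^p(\pi\otimes\xi)},
\qquad
d(N,N')=\inf_{\pi\in\mathcal C(\mu,\mu')}\|d_Z(\omega,\omega')\|_{L^p(\pi\otimes\pi)}.
\]
The norms on the right are called \emph{distortions}. Both distances are pseudometrics, by the gluing lemma. We write $\Hc_p(Z)$ and $\Nc_p(Z)$ for the metric spaces obtained by identifying objects at distance zero.
\end{definition}

Pulling a kernel back along measure-preserving maps, or restricting it to the supports of the measures, does not change its class. The law of $\omega$ under the product measure depends only on the class. Hence so does $\|H\|:=\|\omega\|_{L^p}$ when $Z$ lies in a normed space. For $p<\infty$, the space $\Nc_p(Z)$ is separable, and it is complete if $Z$ is \cite{BMNN,BMNN2}. The same holds for $\Hc_p(Z)$, by Proposition~\ref{prop:product} below.

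The space studied in \cite{CNSWZ} is the subspace $\Hb_p\subset\Hc_p(\R_+)$ of hypernetworks with bounded kernels. By truncation, it is dense in $\Hc_p(\R_+)$ for $p<\infty$, and it equals $\Hc_\infty(\R_+)$ for $p=\infty$.

A \emph{metric measure space} is a complete separable metric space with a fully supported Borel probability measure. We view it as a network whose kernel is the metric. For $1\le p<\infty$, let $\Xc_p\subset\Nc_p(\R_+)$ be the space of those whose metric is in $L^p$. Let $\Xc_0$ be the space of all metric measure spaces, up to isomorphism, with the box topology. This space is Polish, and box convergence is equivalent to weak convergence of the laws of the distance matrices of finite random samples \cite{GPW,Lohr}. Moreover,
\begin{equation}\label{eq:box}
\Xc_0 \text{ is a topological subspace of } \Nc_1(Z_0),\qquad Z_0:=(\R_+,\min\{|a-b|,1\}).
\end{equation}
Indeed, box convergence provides couplings under which the metrics are uniformly close on a set of measure close to one. Conversely, convergence in $\Nc_1(Z_0)$ forces the laws of the distance matrices to converge.

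\subsection{Topology of the Hypernetwork Distance}

A metrizable space is an \emph{absolute retract} (AR) if every continuous map into it from a closed subset of a metrizable space extends continuously to the whole space. It is an \emph{absolute neighborhood retract} (ANR) if every such map extends to a neighborhood. ANRs are locally contractible.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. The hypernetwork space $\Hb_p$ is homeomorphic to $\ell^2\times\ell^2_f$. Its completion $\Hc_p(\R_+)$ is homeomorphic to $\ell^2$.
\end{theorem}

\begin{remark}
For finite $p$, the completeness assertion of \cite[Theorem 1]{CNSWZ} has to be read with $L^p$ kernels, as in \cite{Zhang,BMNN}: the truncations of an unbounded $L^p$ kernel form a Cauchy sequence with no limit in $\Hb_p$. Theorem~\ref{thm:main} shows that no other compatible metric makes $\Hb_p$ complete, since $\ell^2\times\ell^2_f$ is meager in itself.
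\end{remark}

The second assertion of Theorem~\ref{thm:main} is a special case of the following.

\begin{theorem}\label{thm:Z}
Let $Z$ be a nonempty separable metric space and let $1\le p<\infty$. Then $\Hc_p(Z)$ and $\Nc_p(Z)$ are ARs. Each is homeomorphic to $\ell^2$ if and only if $Z$ is completely metrizable and has at least two points.
\end{theorem}

The target may be disconnected; for example, $Z=\{0,1\}$ gives the space of incidence relations.

\begin{theorem}\label{thm:mm}
The box space $\Xc_0$ and the GW spaces $\Xc_p$, $1\le p<\infty$, are homeomorphic to $\ell^2$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item No nonempty open subset of $\Hb_\infty$ is locally simply connected. In particular, $\Hb_\infty$ is not an ANR.
\item For $1\le p\le\infty$, neither $\Hb_p$ nor $\Hc_p(\R_+)$ admits a homeomorphism onto a convex subset of a normed space which is uniformly continuous in both directions.
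\end{enumerate}
\end{theorem}

\subsection{Background: Infinite-Dimensional Topology}

We use the following standard facts freely; see \cite{Sakai}. Retracts and finite products of ARs are ARs, and the ARs are exactly the contractible ANRs. A continuous map from a closed subset of a metrizable space into a convex subset of a locally convex space extends to a continuous map into that convex set \cite{Dugundji}. Every separable metric space embeds as a closed subset of a separable normed space, and every Polish space embeds as a closed subset of $\ell^2$.

Let $Q$ be the Hilbert cube. Given an open cover $\Uc$ of a metric space $M$, two maps into $M$ are \emph{$\Uc$-close} if their values at each point lie in a common member of $\Uc$. The space $M$ has the \emph{discrete approximation property} (DAP) if, for every $\Uc$, any continuous maps $f_k:Q\to M$, $k\in\mathbb N$, are $\Uc$-close to continuous maps whose images form a discrete family. A closed set $A\subset M$ is a \emph{Z-set} if every continuous map $Q\to M$ is a uniform limit of continuous maps that miss $A$. We rely on four published theorems.

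\begin{description}
\item[(H)] (Hanner \cite[Theorem 7.2]{Hanner}.) Let $M$ be a separable metric space. Suppose that for every open cover $\Uc$, the identity of $M$ is homotopic to a map that factors continuously through an ANR, by a homotopy each of whose tracks lies in a member of $\Uc$. Then $M$ is an ANR.
\item[(A)] (Antonyan \cite[Theorem 8]{Antonyan}.) Let a compact metrizable group $G$ act continuously on a metrizable space $D$. Suppose that every equivariant continuous map into $D$ from a closed invariant subset of a metrizable $G$-space has an equivariant continuous extension. Then $D/G$ is an AR.
\item[(T)] (Toru\'nczyk \cite{Torunczyk}.) A nonempty Polish AR with the DAP is homeomorphic to $\ell^2$.
\item[(BM)] (Bestvina and Mogilski \cite{BM}.) Let $M$ be a separable AR with the DAP which is a countable union of Polish Z-sets. Suppose that for every open $U\subset M$ and every open cover $\Uc$ of $U$, every continuous map from a Polish space into $U$ is $\Uc$-close to an embedding onto a Z-set of $U$. Then $M$ is homeomorphic to $\ell^2\times\ell^2_f$.
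\end{description}
Statement (BM) combines \cite[Propositions 1.7 and 2.2]{BM}, which show that Z-sets of $M$ are strong and that $M$ is strongly universal for Polish spaces, with the characterization of $\ell^2\times\ell^2_f$ in \cite[Section 6]{BM}; see also \cite{BRZ}.

We will apply these theorems through a few technical lemmas, whose proofs are given in Appendix~\ref{app}. A \emph{gauge} on $M$ is a $\frac12$-Lipschitz function $\eps:M\to(0,1]$. It satisfies
\begin{equation}\label{eq:gauge}
d(x,y)<\eps(x)\quad\Longrightarrow\quad \eps(x)\ge\tfrac23\eps(y).
\end{equation}
A function $\eta:M\times(0,1]\to\R_+$ \emph{vanishes at $t=0$} if $\eta(x_k,t_k)\to0$ whenever $x_k$ converges in $M$ and $t_k\to0$.

\begin{lemma}\label{lem:control}
Let $M$ be a metric space and let $U\subset M$ be open.
\begin{enumerate}
\item For every open cover $\Uc$ of $U$ there is a gauge $\eps$ on $U$ such that each open ball $B_M(x,\eps(x))$ lies in a member of $\Uc$.
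\item If $\eta$ vanishes at $t=0$ and $\eps$ is a gauge on $U$, then there is a continuous $\tau:U\to(0,1]$ with $\eta(x,t)<\eps(x)$ for $0<t\le\tau(x)$.
\item If $\eta(x,t)$ is continuous in $x$ and decreases to $0$ as $t\downarrow0$, then $\eta$ vanishes at $t=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:AR}
Let $M$ be a separable metric space and let $h:M\times(0,1]\to M$ be continuous, with $d(h(x,t),x)$ vanishing at $t=0$. If the map $x\mapsto h(x,\tau(x))$ factors continuously through an AR for every continuous $\tau:M\to(0,1]$, then $M$ is an AR. The factorization condition holds if $h(x,t)=K(a(x),t)$, where $a:M\to M'$ and $K:M'\times(0,1]\to M$ are continuous and $M'$ is an AR.
\end{lemma}

\begin{lemma}\label{lem:DAP}
Suppose that for every gauge $\eps$ on $M$ there are continuous maps $g_n:M\to M$ with $d(g_n(x),x)<\eps(x)$, such that no sequence $g_{n_j}(x_j)$ with $n_j\to\infty$ converges in $M$. Then $M$ has the DAP.
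\end{lemma}

\begin{lemma}\label{lem:common}
Let $p,q\in[1,\infty)$.
\begin{enumerate}
\item If $d(N_k,N)\to0$, then the networks can be pulled back to one probability space on which $\omega_k\to\omega$ in $L^p$. The same holds for hypernetworks, with one node space and one hyperedge space.
\item Let $Z'$ be a separable metric space, let $\Theta$ be a metric space, and let $\phi:Z\times\Theta\to Z'$ be continuous with $d_{Z'}(\phi(z,\theta),z_0')^q\le C(1+d_Z(z,z_0)^p)$. If $\omega_k\to\omega$ in $L^p$ and $\theta_k\to\theta$, then $\phi(\omega_k,\theta_k)\to\phi(\omega,\theta)$ in $L^q$.
\end{enumerate}
\end{lemma}

Part 1 has a consequence that we use throughout. Suppose that a construction with values in a metric space is unchanged by pullbacks, and is continuous under $L^p$ convergence of kernels on fixed probability spaces. Then it defines a continuous map on $\Nc_p(Z)$ or $\Hc_p(Z)$. (To see that it is well defined, apply Part 1 to a constant sequence.) The construction may also depend on additional parameters.

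\section{Graphification and Changes of Target}

Following \cite{CNSWZ}, we call a map from hypernetworks to networks a \emph{graphification}. In this section, we use two graphifications and a change of target to relate all of our spaces to a space of Hilbert-valued networks.

\subsection{The Product Graphification}

For a hypernetwork $H$ and a network $N$, define
\[
\mathsf G(H)=\big(X\times Y,\ \mu\otimes\nu,\ ((x,y),(x',y'))\mapsto\omega(x,y')\big),
\qquad \mathsf D(N)=(X,\mu,X,\mu,\omega).
\]
The map $\mathsf D$ was considered in \cite{CNSWZ}.

\begin{proposition}\label{prop:product}
The maps $\mathsf G$ and $\mathsf D$ are $1$-Lipschitz, and $\mathsf D\circ\mathsf G$ is the identity of $\Hc_p(Z)$. Hence $\mathsf G$ embeds $\Hc_p(Z)$ isometrically as a retract of $\Nc_p(Z)$.
\end{proposition}

\begin{proof}
Couplings $(\pi,\xi)$ of $H$ and $H'$ give a coupling $\pi\otimes\xi$ of $\mathsf G(H)$ and $\mathsf G(H')$ with the same distortion. A coupling $\pi$ of $N$ and $N'$ gives couplings $(\pi,\pi)$ of $\mathsf D(N)$ and $\mathsf D(N')$ with the same distortion. Finally, $\mathsf D(\mathsf G(H))$ is the pullback of $H$ along the two projections of $X\times Y$.
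\end{proof}

\subsection{Reduction to Hilbert Targets}

From now on, $E$ is a separable infinite-dimensional real Hilbert space with norm $|\cdot|$.

\begin{proposition}\label{prop:target}
For $1\le p<\infty$, there is a subset $Z'\subset E$, homeomorphic to $Z$, such that $\Nc_p(Z)$ is homeomorphic to $\Nc_2(Z')$ and $\Hc_p(Z)$ is homeomorphic to $\Hc_2(Z')$.
\end{proposition}

\begin{proof}
Let $(z_i)_{i\ge1}$ be dense in $Z$. The map
\[
j(z)=\big(d_Z(z,z_0)^{p/2},\ (2^{-i}\min\{1,d_Z(z,z_i)\})_{i\ge1}\big)\in\R\oplus\ell^2
\]
is a topological embedding, and $|j(z)|^2-1\le d_Z(z,z_0)^p\le|j(z)|^2$. Put $Z'=j(Z)$. By Lemma~\ref{lem:common}, composing kernels with $j$ and with $j^{-1}$ gives mutually inverse continuous maps.
\end{proof}

\subsection{A Graphification with Metric Values}

Let $(Z,q)=(\R_+,p)$ if $1\le p<\infty$, and let $(Z,q)=(Z_0,1)$ if $p=0$. By \eqref{eq:box}, $\Xc_p\subset\Nc_q(Z)$ in both cases. For $H\in\Hc_q(Z)$ and $t\in(0,1]$, put $\omega^t=\min\{\omega,1/t\}$ and
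\[
\mathsf M(H,t)=(X,\mu,\omega_t),\qquad
\omega_t(x,x')=\|\omega^t(x,\cdot)-\omega^t(x',\cdot)\|_{L^{1/t}(\nu)}.
\]

\begin{proposition}\label{prop:metric}
The map $\mathsf M:\Hc_q(Z)\times(0,1]\to\Xc_p$ is continuous, and the function $d(\mathsf M(\mathsf D(N),t),N)$ on $\Xc_p\times(0,1]$ vanishes at $t=0$.
\end{proposition}

\begin{proof}
The map $x\mapsto\omega^t(x,\cdot)$ is Borel into the separable Banach space $L^{1/t}(\nu)$. Thus $\mathsf M(H,t)$ is a pullback of the support of the image measure, which is a bounded metric measure space.

\para{Continuous.} The construction commutes with pullbacks. Let $\omega_k\to\omega$ in measure on fixed spaces, let $t_k\to t>0$, and fix a finite $m\ge\sup_k1/t_k$. By bounded convergence, the functions $a_k(x)=\|\omega_k^{t_k}(x,\cdot)-\omega^t(x,\cdot)\|_{L^m(\nu)}$ tend to zero in $L^m(\mu)$. We have
\[
\Big|(\omega_k)_{t_k}(x,x')-\|\omega^t(x,\cdot)-\omega^t(x',\cdot)\|_{L^{1/t_k}(\nu)}\Big|\le a_k(x)+a_k(x').
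\]
The norm of a bounded function is continuous in the exponent, so $(\omega_k)_{t_k}\to\omega_t$ in measure. These kernels are uniformly bounded, so they also converge in $L^q$.

\para{Approximation.} Let $\omega$ be the metric of a metric measure space $N$. The triangle inequality gives $\omega_t\le\omega$. Also $\omega_t$ increases as $t\downarrow0$, because both the truncation level and the exponent increase. For $\kappa>0$ and $1/t>\omega(x,x')+\kappa$, integrating over the ball $B(x,\kappa)$ gives
\[
\omega_t(x,x')\ge(\omega(x,x')-2\kappa)\,\mu(B(x,\kappa))^t.
\]
Since $\mu$ has full support, $\omega_t\uparrow\omega$ pointwise. Therefore $\eta(N,t)=\|d_Z(\omega,\omega_t)\|_{L^q}$ decreases to zero as $t\downarrow0$. It is continuous in $N$ by the previous step, and it bounds $d(\mathsf M(\mathsf D(N),t),N)$. Apply Lemma~\ref{lem:control}(3).
\end{proof}

\section{Absolute Retracts}

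In this section, we prove the first assertion of Theorem~\ref{thm:Z}. The idea is that a kernel of finite rank is described by a probability measure on $\R^n$ and a tensor. Such pairs form a convex set, and the only ambiguity in our description will be an orthogonal change of coordinates.

\subsection{Finite Rank Models}

Let $\mathcal P_2(\R^n)$ be the space of probability measures with finite second moment, with the Wasserstein metric $W_2$. Define
\[
D_n=\mathcal P_2(\R^n)\times(\R^n\otimes\R^n\otimes E),\qquad B_n=D_n/O(n),
\]
where $O\cdot(m,A)=(O_\#m,(O\otimes O\otimes I)A)$.

\begin{lemma}\label{lem:model}
The space $B_n$ is an AR.
\end{lemma}

\begin{proof}
The map $m\mapsto(1+|v|^2)\,m$ identifies $\mathcal P_2(\R^n)$ with a convex set of finite positive measures in the topology of weak convergence \cite[Theorem 6.9]{Villani}. So $D_n$ is a metrizable convex subset of a locally convex space, on which $O(n)$ acts continuously and affinely.

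Let $f$ be an equivariant continuous map into $D_n$ from a closed invariant subset of a metrizable $O(n)$-space. It has a continuous extension $\tilde f$. Using Haar measure, put
\[
\bar f(b)=\int_{O(n)}O^{-1}\tilde f(Ob)\,dO.
\]
This lies in $D_n$, since second moments are bounded on compact subsets of $\mathcal P_2(\R^n)$. The map $\bar f$ is equivariant and extends $f$. Its tensor component, and the integral against its measure component of any continuous function of at most quadratic growth, are averages of jointly continuous functions over a compact group. Hence $\bar f$ is continuous, and (A) applies.
\end{proof}

Write $A=(A_{ij})$ with $A_{ij}\in E$, and put $A(v,w)=\sum_{i,j}v_iw_jA_{ij}$. The network $(\R^n,m,A(\cdot,\cdot))$ depends only on the orbit of $(m,A)$. This defines a \emph{realization map} $r_n:B_n\to\Nc_2(E)$. It is continuous, as one sees by applying a $W_2$-optimal coupling to the estimate
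\[
|A(v,w)-A'(v',w')|\le\|A-A'\|\,|v||w|+\|A'\|\big(|v-v'||w|+|v'||w-w'|\big).
\]
The inclusion $\R^n\subset\R^{n+1}$ induces a continuous map $i_n:B_n\to B_{n+1}$ with $r_{n+1}\circ i_n=r_n$.

\subsection{Hilbert-Valued Networks}

\begin{proposition}\label{prop:hilbert}
The space $M=\Nc_2(E)$ is an AR.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:AR}.

\para{Spectral cutoff.} For a network $N$, let $L=L^2(\mu)$ and regard $\omega$ as an element of the Hilbert tensor product $L\otimes L\otimes E$. Define $T_1,T_2:L^2(\mu;E)\to L$ by
\[
(T_1u)(x)=\int\langle\omega(x,y),u(y)\rangle\,\mu(dy),\qquad
(T_2u)(x)=\int\langle\omega(y,x),u(y)\rangle\,\mu(dy).
\]
Both operators have Hilbert-Schmidt norm $\|N\|$ and are linear in $\omega$. So $T=T_1T_1^*+T_2T_2^*$ is positive, has trace $2\|N\|^2$, and depends continuously on $\omega$ in operator norm. If $Tf=0$, then $T_1^*f=T_2^*f=0$, which says that $\omega$ is orthogonal to $f\otimes L\otimes E$ and to $L\otimes f\otimes E$. It follows that
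\[
\omega=\sum_{i,j}u_i\otimes u_j\otimes a_{ij},
\]
where the $u_i$ are orthonormal eigenvectors of $T$ with eigenvalues $\lambda_i>0$.

Let $\chi(\lambda)=\min\{1,\max\{0,\lambda-1\}\}$. For $t\in(0,1]$, define
\[
P=\chi(T/t),\qquad h(N,t)=\big(X,\mu,(P\otimes P\otimes I)\omega\big).
\]
Then $0\le P\le I$ and $\operatorname{rank}P\le2\|N\|^2/t$. Approximating $\chi$ by polynomials shows that $P$ depends continuously on $(\omega,t)$ in operator norm. A pullback induces a linear isometry $J$ of $L$ into another $L^2$ space. It replaces $\omega$ by $(J\otimes J\otimes I)\omega$ and $T$ by $JTJ^*$, and hence $P$ by $JPJ^*$, since $\chi(0)=0$. By Lemma~\ref{lem:common}, $h$ is well defined and continuous on $M\times(0,1]$. So is
\[
\eta(N,t)=\|\omega-(P\otimes P\otimes I)\omega\|
=\Big(\sum_{i,j}\big(1-\chi(\lambda_i/t)\chi(\lambda_j/t)\big)^2|a_{ij}|^2\Big)^{1/2}.
\]
This function bounds $d(h(N,t),N)$ and decreases to zero as $t\downarrow0$. By Lemma~\ref{lem:control}(3), it vanishes at $t=0$.

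\para{Coordinates.} Let $\Omega_n=\{(N,t):2\|N\|^2/t\le n\}$. On $\Omega_n$ we have $\operatorname{rank}P\le n$, so there is a linear map $F:\R^n\to L$ with $FF^*=P$. Let $f=(Fe_1,\dots,Fe_n):X\to\R^n$, and define
\[
c_n(N,t)=\big[f_\#\mu,\ (F^*\otimes F^*\otimes I)\omega\big]\in B_n.
\]
If also $F'F'^*=P$, then $F^*u\mapsto F'^*u$ is an isometry between subspaces of $\R^n$, so $F'=FO$ for some $O\in O(n)$. This changes the pair by the action of $O^{-1}$, so $c_n$ does not depend on the choice of $F$. It is unchanged by pullbacks, as we may replace $F$ by $JF$. The pullback of $r_n(c_n(N,t))$ along $f$ has kernel $(FF^*\otimes FF^*\otimes I)\omega$. Therefore
\begin{equation}\label{eq:compatible}
r_n\circ c_n=h\qquad\text{and}\qquad c_{n+1}=i_n\circ c_n\qquad\text{on }\Omega_n.
\end{equation}

To see that $c_n$ is continuous, let $(\omega_k,t_k)\to(\omega,t)$ in $\Omega_n$ over a fixed space, and choose $F_k$ with $F_kF_k^*=P_k$. Then $\|F_k\|\le1$ and $P_k\to P$. If $\Pi$ is the orthogonal projection onto $\ker P$, then $\|\Pi F_k\|^2=\|\Pi P_k\Pi\|\to0$. The maps $(I-\Pi)F_k$ form a bounded sequence in a finite-dimensional space. So every subsequence of $(F_k)$ has a further subsequence converging in norm to some $F$ with $FF^*=P$. Along it, $f_k\to f$ in $L^2$, so the image measures converge in $W_2$, and the tensors converge as well. Hence $c_n(N_k,t_k)\to c_n(N,t)$.

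\para{Factorization.} Let $\tau:M\to(0,1]$ be continuous. Embed $M$ as a closed subset of a separable normed space $V$, and extend $N\mapsto2\|N\|^2/\tau(N)$ to a continuous function $\sigma:V\to\R$. Put $V_n=\{\sigma\le n\}$ for $n\ge1$. We construct continuous maps $\phi_n:V_n\to B_n$ inductively, requiring
\[
\phi_n(N)=c_n(N,\tau(N))\ \text{ on }M\cap V_n,\qquad
\phi_n=i_{n-1}\circ\phi_{n-1}\ \text{ on }V_{n-1}\quad(n\ge2).
\]
The two sets are closed, and the prescriptions agree on their intersection by \eqref{eq:compatible}. So $\phi_n$ exists by Lemma~\ref{lem:model}. The maps $r_n\circ\phi_n$ extend one another, and the interiors of the $V_n$ cover $V$. They therefore define a continuous map $V\to M$, whose restriction to $M$ is $N\mapsto h(N,\tau(N))$. Since $V$ is an AR, Lemma~\ref{lem:AR} completes the proof.
\end{proof}

\subsection{Arbitrary Targets}

\begin{proposition}\label{prop:ARZ}
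For $1\le p<\infty$, the spaces $\Nc_p(Z)$ and $\Hc_p(Z)$ are ARs.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:product} and~\ref{prop:target}, it suffices to treat $\Nc_2(Z)$ with $Z\subset E$. Let $(z_i)_{i\ge1}$ be dense in $Z$. The open sets
\[
U_i=\{(v,t)\in E\times(0,1]:|v-z_i|<\operatorname{dist}(v,Z)+t\}
\]
cover $E\times(0,1]$. Let $(\psi_i)$ be a locally finite partition of unity with $\psi_i=0$ outside $U_i$. For $s\in[0,1)$, define
\[
R(v,t,s)=z_i\qquad\text{if}\qquad\sum_{j<i}\psi_j(v,t)\le s<\sum_{j\le i}\psi_j(v,t).
\]
Then $R$ is Borel, takes values in $Z$, and satisfies $|R(v,t,s)-v|\le\operatorname{dist}(v,Z)+t$. Locally, $R(v,t,\cdot)$ is a step function with finitely many fixed values and continuously moving endpoints. Thus $(v,t)\mapsto R(v,t,\cdot)$ is continuous into $L^2([0,1);E)$, with norm at most $2|v|+|z_1|+1$.

For $N\in\Nc_2(E)$, let $K(N,t)$ be the $Z$-network on $X\times[0,1)$ with kernel
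\[
((x,s),(x',s'))\mapsto R(\omega(x,x'),t,s).
\]
By Lemma~\ref{lem:common}, applied with $Z'=L^2([0,1);E)$, the map $K:\Nc_2(E)\times(0,1]\to\Nc_2(Z)$ is continuous. If $N\in\Nc_2(Z)$, then $d(K(N,t),N)\le t$. The result follows from Proposition~\ref{prop:hilbert} and Lemma~\ref{lem:AR}.
\end{proof}

\section{Homeomorphism Types}

We now prove Theorems~\ref{thm:Z}, \ref{thm:mm} and~\ref{thm:main}, in that order.

\subsection{Networks and Hypernetworks}

To get the DAP, we insert a small block of very high rank into the kernel.

\begin{proposition}\label{prop:DAP}
Let $1\le p<\infty$, and suppose that $Z$ has at least two points. Then $\Hc_p(Z)$, $\Nc_p(Z)$ and $\Hb_p$ have the DAP.
\end{proposition}

\begin{proof}
We begin with $\Hc_p(Z)$. By Proposition~\ref{prop:target} and a similarity of $E$, we may assume that $p=2$ and that $Z\subset E$ contains $\pm v_0$ for a unit vector $v_0$. Let $S_n$ be a Hadamard matrix of order $2^n$, that is, a matrix with entries $\pm1$ and orthogonal rows. Let $G_n(H,t)$ have nodes $X\times[0,1]\times\{1,\dots,2^n\}$, hyperedges $Y\times[0,1]\times\{1,\dots,2^n\}$, and kernel
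\[
((x,s,i),(y,s',i'))\mapsto
\begin{cases}S_n(i,i')\,v_0&\text{if }s<t\text{ and }s'<t,\\ \omega(x,y)&\text{otherwise.}\end{cases}
\]
The map $G_n$ is continuous, and $d(G_n(H,t),H)\le t(\|H\|+1)$.

Let $\beta_m(H)$ be the distance in $\Hc_2(\R)$ from the hypernetwork with kernel $\langle\omega,v_0\rangle$ to the set of hypernetworks with at most $m$ nodes. The function $\beta_m$ is $1$-Lipschitz. Since step kernels are dense in $L^2$, we have $\beta_m(H)\to0$ as $m\to\infty$. We claim that
\begin{equation}\label{eq:rank}
\beta_m(G_n(H,t))^2\ge t^2(1-m2^{-n}).
\end{equation}
Take any couplings with a hypernetwork having at most $m$ nodes. Restrict them to $\{s<t\}$ and $\{s'<t\}$, which have mass $t$ each, and normalize. On the product of the resulting probability spaces, one kernel is a pullback of $S_n$, so its integral operator has $2^n$ singular values equal to $2^{-n/2}$. The other kernel has rank at most $m$. By the Schmidt-Eckart-Young theorem on low rank approximation, their squared $L^2$ distance is at least $(2^n-m)2^{-n}$. This proves \eqref{eq:rank}.

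Given a gauge $\eps$, put $\tau(H)=\eps(H)/(2\|H\|+2)$ and $g_n(H)=G_n(H,\tau(H))$. Then $d(g_n(H),H)<\eps(H)$. Suppose that $g_{n_j}(H_j)\to H'$ with $n_j\to\infty$. The norms $\|H_j\|$ are bounded, and $\eps(H_j)$ is bounded away from zero by \eqref{eq:gauge}. Hence $\tau(H_j)\ge t_0$ for some $t_0>0$. Now \eqref{eq:rank} gives $\beta_m(H')\ge t_0$ for all $m$, a contradiction. So Lemma~\ref{lem:DAP} applies.

The same proof works for networks, with $Y=X$ and with $\beta_m\circ\mathsf D$ in place of $\beta_m$. It also works for $\Hb_p$: the change of target $\omega\mapsto\omega^{p/2}-1$ and the maps $g_n$ preserve boundedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Both spaces are ARs by Proposition~\ref{prop:ARZ}. Suppose that $Z$ has at least two points and admits a complete compatible metric $\rho$. Then $d_Z+\min\{\rho,1\}$ is complete and compatible. By Lemma~\ref{lem:common}, replacing $d_Z$ with this metric does not change the topology of $\Nc_p(Z)$ or $\Hc_p(Z)$. So these spaces are Polish, and Proposition~\ref{prop:DAP} and (T) show that they are homeomorphic to $\ell^2$.

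Conversely, constant kernels form an isometric copy of $Z$ in each space. This copy is closed by Lemma~\ref{lem:common}(1), because an $L^p$ limit of constants is constant. Hence $Z$ is completely metrizable if either space is. If $Z$ is a point, then so are both spaces.
\end{proof}

\subsection{Metric Measure Spaces}\label{sec:mm}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
The space $\Xc_p$ is an AR by Propositions~\ref{prop:metric} and~\ref{prop:ARZ} and Lemma~\ref{lem:AR}. We check the other two hypotheses of (T).

\para{Polish.} The space $\Xc_0$ is Polish, so it is a $G_\delta$ subset of $\Nc_1(Z_0)$. For $p\ge1$, we claim that $\Xc_p$ is the preimage of $\Xc_0$ under the natural continuous map $\Nc_p(\R_+)\to\Nc_1(Z_0)$. Indeed, suppose that $N\in\Nc_p(\R_+)$ is at distance zero in $\Nc_1(Z_0)$ from a metric measure space $N'$. By Lemma~\ref{lem:common}(1), pullbacks of $\omega$ converge in measure to a pullback of $\omega'$. They all have the same law, so they converge in $L^p$, and $N=N'$ in $\Nc_p(\R_+)$. Thus $\Xc_p$ is a $G_\delta$ subset of a Polish space.

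\para{Discrete approximation.} Given a gauge $\eps$, let $g_n(N)$ be $X\times\{1,\dots,n\}$ with the metric $\omega(x,x')+\frac12\eps(N)\mathbf 1_{i\ne i'}$. This is continuous in $N$, and $d(g_n(N),N)<\eps(N)$. Suppose that $g_{n_j}(N_j)\to N'$ with $n_j\to\infty$. By \eqref{eq:gauge}, $\frac12\eps(N_j)\ge t_0$ for some $t_0>0$. Two independent points of $g_{n_j}(N_j)$ are then at distance less than $t_0$ with probability at most $1/n_j$. By the portmanteau theorem, this probability is zero for $N'$. That is impossible, since balls in $N'$ have positive measure. So Lemma~\ref{lem:DAP} applies.
\end{proof}

\subsection{Bounded Hypernetworks}

It remains to identify $\Hb_p$. The map $\omega\mapsto\omega^{p/2}$ is a homeomorphism onto $\Hb_2$, so we take $p=2$. We write $\|H\|_\infty$ for the essential supremum of the kernel. The proof will use two lemmas.

\begin{lemma}\label{lem:Zset}
Let $U\subset\Hb_2$ be open and let $A$ be closed in $U$. If $\|\cdot\|_\infty$ is bounded along every convergent sequence in $A$, then $A$ is a Z-set in $U$.
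\end{lemma}

\begin{proof}
Let $h_j(H)$ have nodes $X\times[0,1]$ and hyperedges $Y$, with kernel $j$ where $s<j^{-4}$ and $\omega$ elsewhere. Then $h_j$ is continuous, $\|h_j(H)\|_\infty\ge j$, and $d(h_j(H),H)\le j^{-2}(\|H\|+j)$. For a continuous $f:Q\to U$, the maps $h_j\circ f$ converge uniformly to $f$, and they take values in $U$ for large $j$. If infinitely many of them met $A$, then compactness of $Q$ would give a convergent sequence in $A$ along which $\|\cdot\|_\infty$ is unbounded.
\end{proof}

The next construction stores one hypernetwork inside another. For $H\in\Hb_2$, $H'\in\Hc_2([0,1])$, $r\ge1$ and $0<\delta\le\frac12$, let $\Gamma(H,H',r,\delta)$ have nodes $X\times X'\times[0,1]$, hyperedges $Y\times Y'$, and kernel
\[
((x,x',s),(y,y'))\mapsto
\begin{cases}
r+3&\text{if }s<\delta,\\
r+1+\omega'(x',y')&\text{if }\delta\le s<2\delta,\\
\min\{\omega(x,y),r\}&\text{if }s\ge2\delta.
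\end{cases}
\]
The map $\Gamma$ is continuous. Changing first $r$ and then $\delta$ gives
\begin{equation}\label{eq:parameters}
d\big(\Gamma(H,H',r,\delta),\Gamma(H,H',\bar r,\bar\delta)\big)\le|r-\bar r|+(\bar r+3)\sqrt{3|\delta-\bar\delta|}.
\end{equation}

\begin{lemma}\label{lem:decode}
We have $\sqrt\delta\,d(H_1',H_2')\le d\big(\Gamma(H_1,H_1',r,\delta),\Gamma(H_2,H_2',r,\delta)\big)$.
\end{lemma}

\begin{proof}
Let $(\pi,\xi)$ be couplings of the two hypernetworks on the right. Let $C_1,C_2$ be their sets of nodes with $\delta\le s<2\delta$, and put $a=\pi(C_1\times C_2^c)$. The restriction of $\pi$ to $C_1\times C_2$ has mass $\delta-a$. Adding a measure of mass $a$ with the missing marginals, we obtain $\delta\tilde\pi$, where $\tilde\pi$ couples the normalized measures on $C_1$ and $C_2$. The kernels differ by $|\omega_1'-\omega_2'|\le1$ over $C_1\times C_2$, and by at least $1$ over $C_1\times C_2^c$. Hence the squared distortion of $(\pi,\xi)$ is at least $\delta$ times that of $(\tilde\pi,\xi)$. The latter is at least $d(H_1',H_2')^2$.
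\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about the completion follows from Theorem~\ref{thm:Z}. We check the hypotheses of (BM) for $M=\Hb_2$.

\para{Absolute retract and Z-sets.} Truncation at level $1/t$ is a continuous map $\Hc_2(\R_+)\times(0,1]\to M$. The error $\eta(H,t)=\|(\omega-1/t)_+\|_{L^2}$ vanishes at $t=0$, by Lemma~\ref{lem:control}(3). So $M$ is an AR by Lemma~\ref{lem:AR}, and it has the DAP by Proposition~\ref{prop:DAP}. It is the union of the complete subspaces $\Hc_2([0,k])$, $k\in\mathbb N$, which are Z-sets by Lemma~\ref{lem:Zset}.

\para{Construction of embeddings.} Let $U\subset M$ be open, let $\Uc$ be an open cover of $U$, and let $f:C\to U$ be continuous, with $C$ Polish. Choose a gauge $\eps$ for $\Uc$ as in Lemma~\ref{lem:control}(1), and a continuous $\tau$ with $\eta(H,\tau(H))<\eps(H)/2$. Since $\Hc_2([0,1])$ is homeomorphic to $\ell^2$, there is a closed embedding $\iota:C\to\Hc_2([0,1])$. Define
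\[
r(c)=\frac1{\tau(f(c))},\qquad
\delta(c)=\frac{\eps(f(c))^2}{8(r(c)+3)^2},\qquad
g(c)=\Gamma\big(f(c),\iota(c),r(c),\delta(c)\big).
\]
The distance from $g(c)$ to the truncation of $f(c)$ at level $r(c)$ is at most $\sqrt{2\delta(c)}\,(r(c)+3)=\eps(f(c))/2$. So $d(g(c),f(c))<\eps(f(c))$. Thus $g$ maps continuously into $U$ and is $\Uc$-close to $f$.

\para{Injective.} The kernel of $g(c)$ has essential supremum $r(c)+3$, which it attains with probability $\delta(c)$. Hence $g(c)$ determines $r(c)$ and $\delta(c)$. By Lemma~\ref{lem:decode}, it then determines $\iota(c)$, and so $c$.

\para{Closed.} Suppose that $g(c_k)$ converges in $U$, and write $r_k=r(c_k)$, $\delta_k=\delta(c_k)$. By \eqref{eq:gauge}, the numbers $\delta_k(r_k+3)^2=\eps(f(c_k))^2/8$ are bounded away from zero. By Lemma~\ref{lem:common}(1), the squares of the kernels of $g(c_k)$ are uniformly integrable. It follows that $(r_k)$ is bounded. Passing to a subsequence, $(r_k,\delta_k)\to(r,\delta)$ with $\delta>0$. By \eqref{eq:parameters}, the sequence $\Gamma(f(c_k),\iota(c_k),r,\delta)$ converges, so $\iota(c_k)$ is Cauchy by Lemma~\ref{lem:decode}. As $\iota$ is a closed embedding into a complete space, this subsequence of $(c_k)$ converges. Therefore $g$ is a closed embedding into $U$.

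We have also shown that $\|g(c_k)\|_\infty=r_k+3$ is bounded whenever $g(c_k)$ converges in $U$. So $g(C)$ is a Z-set in $U$ by Lemma~\ref{lem:Zset}, and (BM) applies.
\end{proof}

\section{Small Essential Loops}

In this section, we prove Theorem~\ref{thm:sharp}. Both parts come from one family of loops.

\begin{example}[Weighted Cycles]\label{ex:cycles}
Let $I\subset\{3,4,\dots\}$ be nonempty, and let $X$ be the disjoint union of the cyclic groups $\Zint_m$, $m\in I$. Let $\mu$ be a fully supported probability measure which is constant on each $\Zint_m$. Put $a(x,y)=2$ if $y=x$, put $a(x,y)=1$ if $y=x+1$ in the same cycle, and put $a(x,y)=0$ otherwise. Fix $\Lambda\ge4$. For $n\in I$, let $\gamma_n(\theta)$ be the hypernetwork with nodes and hyperedges $(X,\mu)$ and kernel
\[
\Lambda\,a(x,y)+1+\cos\big(2\pi x/m+\theta\,\mathbf 1_{m=n}\big),\qquad x\in\Zint_m.
\]
The hypernetwork $G=\gamma_n(0)$ does not depend on the choice of $n\in I$. Rotating $\Zint_n$ by one step identifies $\gamma_n(2\pi/n)$ with $G$. So $\gamma_n:[0,2\pi/n]\to\Hb_p$ is a loop based at $G$, and it stays within distance $2\pi/n$ of $G$.
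\end{example}

\begin{lemma}\label{lem:loop}
Let $n\ge64$. If $p=\infty$, take $I=\{3,4,\dots\}$ and $\Lambda=4$. If $p<\infty$, take $I=\{n\}$ and $\Lambda$ sufficiently large in terms of $n$ and $p$. Then $\gamma_n$ is not null-homotopic in the open ball $B\subset\Hc_p(\R_+)$ of radius $1/8$ about $G$.
\end{lemma}

\begin{proof}
We construct a continuous map $B\to\mathbb C\setminus\{0\}$ under which $\gamma_n$ has winding number one. Put $\kappa=1/(50n)$.

\para{Rigidity.} Let $(x_1,x_2)$ and $(y_1,y_2)$ be independent random pairs whose laws are couplings of $\mu$ with itself. Suppose that $a(x_1,y_1)=a(x_2,y_2)$ almost surely. On the supports, $x_1=y_1$ holds if and only if $x_2=y_2$. So both couplings are carried by the graph of one bijection $\phi$ of $X$. The entries of $a$ equal to $1$ then force $\phi(x+1)=\phi(x)+1$. The cycles have different lengths, so $\phi$ preserves each cycle and rotates it.

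When $p<\infty$, the set $X=\Zint_n$ is finite, and the pairs of couplings form a compact set. We may therefore choose $\Lambda$ so large that $\Pr[a(x_1,y_1)\ne a(x_2,y_2)]\le(\Lambda-2)^{-p}$ implies
\begin{equation}\label{eq:rigid}
\Pr\big[x_2=x_1+k\text{ and }a(x_1,y_1)=a(x_2,y_2)\ \big|\ x_1\in\Zint_n\big]\ge1-\kappa\quad\text{for some }k\in\Zint_n.
\end{equation}

\para{A Fourier coefficient.} A \emph{marking} $\alpha$ of $H\in B$ is a pair of couplings of $G$ with $H$ whose distortion is less than $1/8$. Let $(x,x')$ and $(y,y')$ be independent with these laws, and let $\chi$ be the nearest point map $\R\to[0,2]$. Define
\[
z(\alpha)=2\,\mathbb E\Big[\chi\big(\omega_H(x',y')-\Lambda a(x,y)\big)\,e^{-2\pi ix/n}\ \Big|\ x\in\Zint_n\Big].
\]
The diagonal marking of $\gamma_n(\theta)$ has $z=e^{i\theta}$. Every marking satisfies $|z(\alpha)-1|<1/4$, since $\chi$ is $1$-Lipschitz and the conditioning is vacuous when $p<\infty$.

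Let $\alpha_1,\alpha_2$ be markings of $H_1,H_2\in B$, where $d(H_1,H_2)<\kappa$. Glue them to couplings of $H_1$ and $H_2$ with distortion less than $\kappa$. We obtain independent random vectors $(x_1,x_1',x_2',x_2)$ and $(y_1,y_1',y_2',y_2)$ with
\[
\|\omega_G(x_1,y_1)-\omega_G(x_2,y_2)\|_{L^p}<1.
\]
Where $a(x_1,y_1)\ne a(x_2,y_2)$, this difference is at least $\Lambda-2$ in absolute value. That event is therefore null if $p=\infty$, and has probability at most $(\Lambda-2)^{-p}$ if $p<\infty$. In both cases \eqref{eq:rigid} holds, and the events $x_1\in\Zint_n$ and $x_2\in\Zint_n$ coincide almost surely. Splitting the expectation according to the event in \eqref{eq:rigid} gives
\[
|z(\alpha_1)-e^{2\pi ik/n}z(\alpha_2)|\le2\kappa+8\kappa.
\]
Since $|z(\alpha_2)|>3/4$, we conclude that
\begin{equation}\label{eq:power}
\big|z(\alpha_1)^n/z(\alpha_2)^n-1\big|\le(1+14\kappa)^n-1<\tfrac12.
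\end{equation}

\para{Winding number.} Take a locally finite partition of unity $(\psi_j)$ on $B$ subordinate to open $\kappa$-balls with centers $H_j\in B$, and choose a marking $\alpha_j$ of each center. The function $\zeta=\sum_j\psi_j\,z(\alpha_j)^n$ is continuous. By \eqref{eq:power}, $|\zeta(H)/z(\alpha)^n-1|<\frac12$ for every marking $\alpha$ of every $H\in B$. So $\zeta$ has no zeros, and $|\zeta(\gamma_n(\theta))-e^{in\theta}|<\frac12$. Thus $\zeta\circ\gamma_n$ has winding number one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For Part 1, take $G$, $B$ and $\gamma_n$ as in the case $p=\infty$ of Lemma~\ref{lem:loop}. The kernels of the loops take values in $[0,10]$. Let $H\in\Hb_\infty$ and $\eps>0$, and let $\omega_0$ be the kernel of $H$ rounded down to $\eps\Zint$. For $H'\in\Hc_\infty([0,10])$, let $\iota(H')$ have nodes $X\times X'$, hyperedges $Y\times Y'$ and kernel $\omega_0+\eps\omega'/20$. Let $\rho:\Hb_\infty\to\Hb_\infty$ compose kernels with $v\mapsto(20/\eps)\operatorname{dist}(v,\eps\Zint)$. Both maps are Lipschitz, $\rho\circ\iota$ is the identity, and $d(\iota(G),H)\le\eps$. The loops $\iota\circ\gamma_n$ shrink to $\iota(G)$. For $n\ge64$, they are not null-homotopic in its neighborhood $\rho^{-1}(B)$, by Lemma~\ref{lem:loop}. So the points at which local simple connectivity fails are dense.

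For Part 2, suppose that $\Phi$ is such a homeomorphism. There is $\delta>0$ such that points whose images are $\delta$-close are at distance less than $1/8$. For large $n$, the loop $\Phi\circ\gamma_n$ lies in the open $\delta$-ball about $\Phi(G)$, whatever the value of $\Lambda$. Contracting it along straight lines and applying $\Phi^{-1}$ contracts $\gamma_n$ inside $B$. This contradicts Lemma~\ref{lem:loop}.
\end{proof}

\section{Conclusion}

For finite $p$, symmetries of hypernetworks leave no trace in the topology of the space: any two points are exchanged by a homeomorphism, and maps from closed sets always extend. They remain visible in the uniform structure, and for $p=\infty$ they already obstruct local simple connectivity. We have not identified the homeomorphism type of $\Hb_\infty$, beyond showing that it is not an ANR. It would also be interesting to classify the subspace of finite hypernetworks, which our arguments do not cover because the spectral cutoff produces finite rank rather than finitely many nodes.

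\begin{thebibliography}{99}\small

\bibitem{Antonyan} S.~A. Antonyan. Retraction properties of an orbit space. \emph{Math. USSR-Sb.} 65 (1990), 305--321.

\bibitem{BRZ} T. Banakh, T. Radul and M. Zarichnyi. \emph{Absorbing Sets in Infinite-Dimensional Manifolds}. VNTL, Lviv, 1996.

\bibitem{BMNN} M. Bauer, F. M\'emoli, T. Needham and M. Nishino. The Z-Gromov-Wasserstein distance. \emph{J. Mach. Learn. Res.} 26 (2025). arXiv:2408.08233.

\bibitem{BMNN2} M. Bauer, F. M\'emoli, T. Needham and M. Nishino. Metric geometry of Lebesgue, Wasserstein, and Gromov-Wasserstein spaces: submetries, curvature, and geodesics. arXiv:2608.11680, 2026.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski. On spaces of measurable functions. \emph{Studia Math.} 44 (1972), 597--615.

\bibitem{BM} M. Bestvina and J. Mogilski. Characterizing certain incomplete infinite-dimensional absolute retracts. \emph{Michigan Math. J.} 33 (1986), 291--313.

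\bibitem{CM} S. Chowdhury and F. M\'emoli. The Gromov-Wasserstein distance between networks and stable network invariants. \emph{Inf. Inference} 8 (2019), 757--787.

\bibitem{CNSWZ} S. Chowdhury, T. Needham, E. Semrad, B. Wang and Y. Zhou. Hypergraph co-optimal transport: metric and categorical properties. arXiv:2112.03904, 2021.

\bibitem{Dugundji} J. Dugundji. An extension of Tietze's theorem. \emph{Pacific J. Math.} 1 (1951), 353--367.

\bibitem{GPW} A. Greven, P. Pfaffelhuber and A. Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145 (2009), 285--322.

\bibitem{Hanner} O. Hanner. Some theorems on absolute neighborhood retracts. \emph{Ark. Mat.} 1 (1951), 389--408.

\bibitem{HM} S. Hartman and J. Mycielski. On the imbedding of topological groups into connected topological groups. \emph{Colloq. Math.} 5 (1958), 167--169.

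\bibitem{Ishiki} Y. Ishiki. The topology of Gromov-Hausdorff space. arXiv:2609.09639, 2026.

\bibitem{KNS1} D. Kazukawa, H. Nakajima and T. Shioya. Topological aspects of the space of metric measure spaces. arXiv:2304.06878, 2023.

\bibitem{KNS2} D. Kazukawa, H. Nakajima and T. Shioya. Principal bundle structure of the space of metric measure spaces. arXiv:2304.06880, 2023.

\bibitem{Lohr} W. L\"ohr. Equivalence of Gromov-Prohorov- and Gromov's $\underline\Box_\lambda$-metric on the space of metric measure spaces. \emph{Electron. Commun. Probab.} 18 (2013), no.~17.

\bibitem{Memoli} F. M\'emoli. Gromov-Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.} 11 (2011), 417--487.

\bibitem{Redko} I. Redko, T. Vayer, R. Flamary and N. Courty. CO-Optimal Transport. \emph{Adv. Neural Inf. Process. Syst.} 33 (2020).

\bibitem{Sakai} K. Sakai. \emph{Geometric Aspects of General Topology}. Springer, 2013.

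\bibitem{Sturm} K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. \emph{Mem. Amer. Math. Soc.} 290 (2023).

\bibitem{Szegedy} B. Szegedy. Limits of kernel operators and the spectral regularity lemma. \emph{European J. Combin.} 32 (2011), 1156--1167.

\bibitem{Torunczyk} H. Toru\'nczyk. Characterizing Hilbert space topology. \emph{Fund. Math.} 111 (1981), 247--262. Correction, \emph{Fund. Math.} 125 (1985), 89--93.

\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Zhang} S.~Y. Zhang, F. Lan, Y. Zhou, A. Barbensi, M.~P.~H. Stumpf, B. Wang and T. Needham. Geometry of the space of partitioned networks: a unified theoretical and computational framework. arXiv:2409.06302, 2024.

\end{thebibliography}

\appendix
\section{Appendix: Proofs of Technical Lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:control}]
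For Part 1, take $\eps(x)=\frac12\sup_{V\in\Uc}\min\{1,d(x,M\setminus V)\}$, where $d(x,\emptyset)=\infty$.

For Part 2, each point has a neighborhood on which some constant value of $\tau$ works. Average these constants with a subordinate partition of unity. At each point, the average is at most the largest of the constants that work there.

For Part 3, let $x_k\to x$ and $t_k\to0$. For every $t>0$ we have $\limsup_k\eta(x_k,t_k)\le\lim_k\eta(x_k,t)=\eta(x,t)$. Now let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:AR}]
Setting $h(x,0)=x$ extends $h$ continuously to $M\times[0,1]$. Given an open cover $\Uc$, choose $\eps$ and $\tau$ by Lemma~\ref{lem:control}, with $\eta(x,t)=d(h(x,t),x)$. The homotopy $(x,s)\mapsto h(x,s\tau(x))$ joins the identity to a map that factors through an AR, and the track of $x$ lies in $B(x,\eps(x))$. So $M$ is an ANR by (H). It is contractible because ARs are, and hence it is an AR. For the last assertion, factor through $M'\times(0,1]$ using $x\mapsto(a(x),\tau(x))$.
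\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:DAP}]
Given $\Uc$ and maps $f_k:Q\to M$, choose a gauge by Lemma~\ref{lem:control}(1). The hypothesis implies that the family $(g_n(M))_n$ is locally finite, so each compact set meets only finitely many of its members. Choose $n_1<n_2<\cdots$ such that $g_{n_k}(M)$ misses the compact set $\bigcup_{j<k}g_{n_j}(f_j(Q))$. The maps $g_{n_k}\circ f_k$ are $\Uc$-close to $f_k$. Their images are closed, pairwise disjoint and locally finite, so they form a discrete family.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:common}]
For Part 1, choose $\pi_k\in\mathcal C(\mu,\mu_k)$ with distortion tending to zero, and disintegrate $\pi_k$ over $X$ into measures $\pi_{k,x}$ on $X_k$. Give the Polish space $X\times\prod_kX_k$ the measure $\int\delta_x\otimes\bigotimes_k\pi_{k,x}\ \mu(dx)$. The coordinate projections preserve measure, and the $L^p$ distance between the pullbacks of $\omega$ and $\omega_k$ is the distortion of $\pi_k$. For hypernetworks, treat nodes and hyperedges separately.

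For Part 2, continuity of $\phi$ gives $\phi(\omega_k,\theta_k)\to\phi(\omega,\theta)$ in measure. The functions $d_Z(\omega_k,z_0)^p$ are uniformly integrable. By the growth condition, so are the functions $d_{Z'}(\phi(\omega_k,\theta_k),\phi(\omega,\theta))^q$. Vitali's convergence theorem completes the proof.
\end{proof}

\end{document}
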